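\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem*{theorem*}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem*{corollary*}{\bf Corollary}
\newtheorem{question}[theorem]{\bf Question}

\title{Knots and Links Without Tritangent Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every knot and link can be placed in $\R^3$ so that no plane is tangent to it at three points. Freedman conjectured that the unknot is the only knot with this property, and the counterexamples known so far are trefoils. Our curves are assembled from nearby copies of a single heptagon that moves by the heat equation.
\end{abstract}

\maketitle

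\section{Introduction}

A plane is \emph{tritangent} to a smooth knot or link in $\R^3$ if it is tangent to it at three distinct points. A knot or link that has no such plane is called \emph{tritangentless}. For example, the unknot $(\cos t,\sin t,\cos 2t)$ is tritangentless, because it meets every plane at most four times, counted with multiplicity. Our subject is the question of which knot types have a tritangentless representative.

Planes depend on three parameters and each tangency is one condition. A generic curve therefore has finitely many tritangent planes, and a small perturbation does not remove them. One may hope that knotting forces such planes, as it forces other special incidences. Every nontrivial knot meets some line in four points~\cite{pannwitz,kuperberg}. On the other hand, every knot can be placed so that no two of its tangent lines are parallel~\cite{wu}.

\bigskip\noindent
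{\bf Freedman's Conjecture}

\nopagebreak\medskip\noindent
\textbf{(1)} Freedman~\cite{freedman} proved that a generic closed curve with nonvanishing torsion has an even number of tritangent planes, and he conjectured that every knotted curve has at least one. Counting formulas for general curves were later found by Banchoff, Gaffney and McCrory~\cite{bgm} and by Ozawa~\cite{ozawa}.

\smallskip\noindent
\textbf{(2)} The conjecture fails for the trefoil. Tritangentless trefoils were constructed in 1991 by Montesinos Amilibia and Nu\~no Ballesteros~\cite{mn} and by Morton~\cite{morton}. Both examples are $(3,2)$ curves on a torus of revolution. Morton's curve has since been studied as a rational curve of degree six~\cite{rs}, and as a knot that can roll on a table~\cite{elt}.

\smallskip\noindent
\textbf{(3)} Further results made these examples look exceptional. Montesinos Amilibia~\cite{montesinos} showed that all the other knotted torus curves obtained by stereographic projection do have tritangent planes. Heil~\cite{heil} showed the same for trefoils of the familiar shape.

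\medskip
To our knowledge, Freedman's conjecture has remained undecided for every nontrivial knot type other than the trefoil. No such type was known to have a tritangentless representative, and none was known to force a tritangent plane. We decide all cases, for links as well as for knots.

\begin{theorem}\label{main}
Every knot and link has a real-analytic representative with no tritangent plane.
\end{theorem}

For a link, the three points of tangency are allowed to lie on different components. The curves we construct are not degenerate, in the following sense.

\begin{corollary}\label{stable}
In every link type, the tritangentless links contain a nonempty $C^5$-open set. In particular, they include links that are parametrized by trigonometric polynomials.
\end{corollary}

\bigskip\noindent
{\bf The Construction}

\nopagebreak\medskip\noindent
A complicated knot meets some planes in many points, so one cannot rule out tritangent planes by bounding the degree. We use a substitute for such a bound. When a polygon moves by the heat equation, the number of times it crosses a given plane never increases, and it drops by two at every tangency. A heptagon crosses a plane at most six times. Hence any number of its successive positions have, together, at most three tangencies with the plane, and a condition on the convex hull reduces this to two. Counting tangencies of a moving curve in this way is an old idea of Sturm theory. See~\cite{angenent} for its use with curve shortening.

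It remains to tie these copies into an arbitrary link without creating more tangencies. Our heptagon has one edge along which the copies may be shuffled, and one self-intersection at which some of them become twisted. The shuffle and the twist have opposite signs. By a theorem of Ghrist on universal templates~\cite{ghrist}, these two operations generate all links.

In Section~\ref{polygons} we reduce Theorem~\ref{main} to a statement about polygons. In Section~\ref{heptagons} we construct the polygons and count their tangencies, and in Section~\ref{braids} we determine their link types. Section~\ref{consequences} gives some consequences, and Section~\ref{questions} some open questions.

\section{Polygons}\label{polygons}

We begin with a way to count tangencies that applies both to curves and to polygons. Throughout this section, no component of a link is contained in a plane.

Let $\Gamma$ be a real-analytic link, and let $\Pi$ be the zero set of a nonconstant affine function~$f$. If the zeros of $f$ along $\Gamma$ have multiplicities $m_1,m_2,\dots$ then we put
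$$ \tau(\Gamma,\Pi)\;=\;\sum_i \lfloor m_i/2\rfloor . $$
A tritangent plane has $\tau\geq 3$.

Now let $P$ be a finite collection of closed polygons. A \emph{run} is a maximal sequence of consecutive vertices of a component that lie on~$\Pi$. A run of $r$ vertices has \emph{weight} $\lceil r/2\rceil$ if the vertices just before it and just after it lie on the same side of~$\Pi$, and weight $\lfloor r/2\rfloor$ otherwise. We let $\tau(P,\Pi)$ be the total weight of the runs. Thus a single vertex on $\Pi$ counts $1$ if the polygon bounces off the plane there, and $0$ if it passes through.

\begin{lemma}\label{smoothing}
Let $P$ be a polygonal link such that $\tau(P,\Pi)\leq 2$ for every plane~$\Pi$. Then $P$ is isotopic to a real-analytic link $\Gamma$ such that $\tau(\Gamma,\Pi)\leq 2$ for every plane~$\Pi$.
\end{lemma}

\begin{proof}
List the vertices of a component as a periodic sequence $(x_j)_{j\in\Z}$. For $\lambda>0$ we replace this component by the closed real-analytic curve
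$$ \gamma_\lambda(t)\;=\;\frac{\sum_j e^{-\lambda(t-j)^2}\,x_j}{\sum_j e^{-\lambda(t-j)^2}} . $$
Let $\Gamma_\lambda$ be the union of these curves. We show that it is as required when $\lambda$ is large.

Suppose that $\lambda_k\to\infty$, that $f_k\to f$ are affine functions, and that $a<b$ are integers with $f(x_a)f(x_b)\neq 0$. We claim that for large~$k$,
\begin{itemize}
\item[$(*)$] $f_k\circ\gamma_{\lambda_k}$ has at most $b-a$ zeros in $[a,b]$, counted with multiplicity, and its signs at $a$ and $b$ are those of $f(x_a)$ and $f(x_b)$.
\end{itemize}
Indeed, in the variable $s=e^{2\lambda_k t}$ this function is a positive multiple of
$$ G(s)\;=\;\sum_j f_k(x_j)\,e^{-\lambda_k j^2}s^j , $$
which is holomorphic for $s\neq0$. On the circle $|s|=e^{2\lambda_k a}$ the $j$th term has modulus $|f_k(x_j)|\,e^{\lambda_k a^2}e^{-\lambda_k(j-a)^2}$. So for large $k$ the term $j=a$ exceeds the sum of the moduli of all the others. The same holds for~$b$. By the argument principle $G$ has exactly $b-a$ zeros between the two circles, and $(*)$ follows.

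Next we check the link type. For $t\in[j,j+1]$, the point $\gamma_\lambda(t)$ is within $O(e^{-\lambda})$ of the edge $x_jx_{j+1}$. Choose a linear function $g$ with $g(x_{j-1})<g(x_j)<g(x_{j+1})$, and let $c$ range over a compact subinterval of $(g(x_{j-1}),g(x_{j+1}))$. By $(*)$, once $\lambda$ is large every function $g\circ\gamma_\lambda-c$ has at most two zeros in $[j-1,j+1]$, and their number is odd. So it has one zero, which is simple. Thus $\gamma_\lambda$ follows the corner at $x_j$ closely and crosses each level plane of $g$ once, transversally. Such an arc can be slid onto the corner within the level planes. These arcs overlap and cover~$\gamma_\lambda$, so $\Gamma_\lambda$ is regular, embedded, and isotopic to~$P$.

Finally, suppose that $\tau(\Gamma_{\lambda_k},\Pi_k)\geq 3$ for some $\lambda_k\to\infty$. The planes $\Pi_k=\{f_k=0\}$ meet a bounded set, so after normalizing and passing to a subsequence, $f_k$ tends to a nonconstant~$f$. Let $\Pi$ be its zero set. Cut the parameter circles at all $j$ with $f(x_j)\neq 0$. This gives intervals $[a,b]$ in which the $r=b-a-1\geq 0$ intermediate vertices lie on~$\Pi$. By $(*)$ such an interval contains at most $r+1$ zeros of $f_k\circ\gamma_{\lambda_k}$, and their number is even exactly when $x_a$ and $x_b$ are on the same side of~$\Pi$. It therefore contributes at most $\lceil r/2\rceil$ to $\tau(\Gamma_{\lambda_k},\Pi_k)$ in that case, and at most $\lfloor r/2\rfloor$ otherwise. Summing, we get $\tau(P,\Pi)\geq 3$, a contradiction.
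\end{proof}

\section{Heptagons}\label{heptagons}

All our links lie near one closed polygon $Q$, whose vertices are
\begin{gather*}
x_1=(0,0,0),\qquad x_2=(2,4,0),\qquad x_3=(-6,2,5),\qquad x_4=(0,2,0),\\
x_5=(2,-2,0),\qquad x_6=(-6,-3,-20),\qquad x_7=(-1,1,1).
\end{gather*}
We write $e_j=x_{j+1}-x_j$, with indices modulo~$7$, and use the same name for the corresponding edge. The heptagon is not embedded, since $e_1$ and $e_4$ meet at the point
$$ X\;=\;\tfrac34x_1+\tfrac14x_2\;=\;\tfrac34x_4+\tfrac14x_5\;=\;(\tfrac12,1,0). $$
See Figure~\ref{plan}. Two properties of $Q$ control the tangencies.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7,line width=1.2pt,>=stealth]
\draw[->] (0,0) -- (1.4,2.8);
\draw (1.4,2.8) -- (2,4) -- (-6,2);
\draw[gray,line width=3pt] (-6,2) -- (0,2);
\draw[->] (0,2) -- (1.4,-0.8);
\draw (1.4,-0.8) -- (2,-2) -- (-6,-3) -- (-1,1);
\draw[gray,line width=3pt] (-1,1) -- (0,0);
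\foreach \p in {(0,0),(2,4),(-6,2),(0,2),(2,-2),(-6,-3),(-1,1)} \fill \p circle (0.11);
\node[below] at (0,-0.1) {$x_1$};
\node[right] at (2.05,4) {$x_2$};
\node[left] at (-6.05,2) {$x_3$};
\node[above] at (0,2.05) {$x_4$};
\node[right] at (2.05,-2) {$x_5$};
\node[left] at (-6.05,-3) {$x_6$};
\node[left] at (-1.1,1.15) {$x_7$};
\node[right] at (0.6,1) {$X$};
\end{tikzpicture}
\caption{The heptagon $Q$ seen from above. Its copies cross one another near $X$ and along the two gray edges.}
\label{plan}
\end{figure}

\begin{lemma}\label{shape}
Let $\ell$ be the line through $x_7$ and $x_1$.
\begin{enumerate}
\item[(a)] The vertices $x_1,x_4,x_7$ are interior points of the convex hull of~$Q$.
\item[(b)] A plane through $\ell$ contains at most one of $x_2,\dots,x_6$. If it contains one, then it strictly separates the two neighbors of that vertex in the pentagon $x_2x_3x_4x_5x_6$.
\end{enumerate}
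\end{lemma}

\begin{proof}
The tetrahedron $x_2x_3x_5x_6$ meets the plane $z=0$ in the triangle with vertices $x_2$, $x_5$ and $\frac45x_3+\frac15x_6=(-6,1,0)$. The points $x_1$, $x_4$ and $y=(\frac14,\frac34,0)$ are interior to this triangle, and $x_7=\frac15x_3+\frac45y$. This proves~(a).

The map $(x,y,z)\mapsto(x+z,\,y-z)$ collapses $\ell$ to the origin, and sends $x_2,\dots,x_6$ to
$$ (2,4),\quad(-1,-3),\quad(0,2),\quad(2,-2),\quad(-26,17). $$
No two of these vectors are parallel. The determinants of cyclically consecutive pairs are $-2,-2,-4,-18,-138$. They all have the same sign, which proves~(b).
\end{proof}

We let the open path $x_1x_2\cdots x_7$ move by the discrete heat equation,
\begin{equation}\label{heat}
\dot x_1=x_2-x_1,\qquad
\dot x_j=x_{j-1}-2x_j+x_{j+1}\;\;\;(2\leq j\leq 6),\qquad
\dot x_7=x_6-x_7,
\end{equation}
with $x_j(0)=x_j$. The solution is defined for all real~$t$. If $f$ is affine, then the numbers $u_j(t)=f(x_j(t))$ satisfy the same equations.

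For $u\in\R^7$, let $S^+(u)$ and $S^-(u)$ be the largest and the smallest number of sign changes in $u_1,\dots,u_7$, over all ways to give signs to the zero entries. We use the following classical form of Sturm's theorem. It expresses the strict total positivity of $e^{tL}$ for $t>0$.

\begin{theorem}[\cite{gk,schwarz}]\label{sturm}
Let $L$ be a tridiagonal matrix whose entries next to the diagonal are positive. If $u(t)$ is a nonzero solution of $\dot u=Lu$, then $S^+(u(t))\leq S^-(u(s))$ whenever $s<t$.
\end{theorem}

Given times $T=(t_1<\dots<t_n)$ and a permutation $\pi\in S_n$, we define a collection of closed polygons $P(T,\pi)$. It consists of the $n$ paths $x_1(t_i)\cdots x_7(t_i)$, together with the $n$ segments that join $x_7(t_i)$ to $x_1(t_{\pi(i)})$. Recall that $\pi$ \emph{avoids} $321$ if there are no $i<j<k$ with $\pi(i)>\pi(j)>\pi(k)$.

\begin{proposition}\label{count}
There is $\delta>0$ with the following property. If all the times in $T$ lie in $[-\delta,\delta]$ and $\pi$ avoids $321$, then $\tau(P(T,\pi),\Pi)\leq 2$ for every plane~$\Pi$.
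\end{proposition}

\begin{proof}
For small $\delta$ none of the paths is planar, so $\tau$ is defined and Theorem~\ref{sturm} applies. Suppose that there is a sequence of counterexamples with $\delta\to 0$. Passing to a subsequence, we may assume that their planes are given by affine functions that converge to a nonconstant~$f_0$. Consider a counterexample far along this sequence, with plane $\Pi=\{f=0\}$, and put $u_j(t)=f(x_j(t))$. On $[-\delta,\delta]$ the function $u_j$ is uniformly close to the constant $f_0(x_j)$. We distinguish three cases.

\smallskip\noindent
\textbf{(1)} \emph{The function $f_0$ does not vanish on $\ell$.} Then one of $u_1,u_7$ has a constant nonzero sign, and so the runs and their weights do not depend on~$\pi$. We may take $\pi$ to be the identity, in which case $P(T,\pi)$ is a union of $n$ heptagons $Q(t_i)$.

Let $C^\pm(t)$ be defined as $S^\pm(u(t))$, but with the sign changes counted cyclically. This is just $S^\pm(u(t))$ rounded up to an even number. Hence $C^+(t)\leq C^-(s)$ for $s<t$, and $C^+(t)\leq 6$. Giving signs to the vertices of a run of weight $w$ produces a number of sign changes whose maximum and minimum differ by~$2w$. Therefore
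$$ 2\,\tau(P(T,\pi),\Pi)\;=\;\sum_{i=1}^n\bigl(C^+(t_i)-C^-(t_i)\bigr)\;\leq\;C^+(t_1)-C^-(t_n). $$
The left hand side is at least $6$, so $C^+(t_1)=6$ and $C^-(t_n)=0$.

The second equality says that $Q(t_n)$ lies weakly on one side of~$\Pi$. As this holds all along the sequence, we may assume that $f_0\geq0$ on~$Q$. By Lemma~\ref{shape}(a), $f_0$ is positive at $x_1,x_4,x_7$, and so $u_1,u_4,u_7$ are positive on $[-\delta,\delta]$. The other four vertices form two adjacent pairs, and each pair accounts for at most two sign changes. Thus $C^+(t_1)\leq 4$, a contradiction.

\smallskip\noindent
\textbf{(2)} \emph{The function $f_0$ vanishes on $\ell$, but not at $x_2$ or $x_6$.} By Lemma~\ref{shape}(b), a vertex $x_j(t_i)$ on $\Pi$ with $3\leq j\leq 5$ is a run of weight~$0$. The derivatives $\dot u_1$ and $\dot u_7$ are close to the nonzero numbers $f_0(x_2)$ and $f_0(x_6)$. Hence each of $u_1$ and $u_7$ has at most one zero, and the total weight is at most~$2$.

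\smallskip\noindent
\textbf{(3)} \emph{The function $f_0$ vanishes on $\ell$ and at $x_2$.} The case of $x_6$ is symmetric, by reversing the path and replacing $\pi$ with $\pi^{-1}$. By Lemma~\ref{shape}(b) we may assume that $f_0(x_3)>0>f_0(x_6)$, and only the vertices $x_7(t_i),x_1(t_i),x_2(t_i)$ can lie on~$\Pi$. By~\eqref{heat}, $u_2$ is strictly increasing, $u_7$ is strictly decreasing, and
$$ \frac{d}{dt}\bigl(e^tu_1\bigr)\;=\;e^tu_2 . $$
So $e^tu_1$ strictly decreases while $u_2<0$, and strictly increases while $u_2>0$. In particular $u_1$ has at most two zeros, while $u_2$ and $u_7$ have at most one each.

Suppose that $u_2(t_j)=0$ for some~$j$. If $u_1(t_j)\geq0$, then $u_1$ is positive at all other times. Then $\Pi$ contains only $x_2(t_j)$, possibly its neighbor $x_1(t_j)$, and at most one vertex $x_7(t_i)$, so the total weight is at most~$2$. If $u_1(t_j)<0$, then $x_2(t_j)$ is a run of weight~$0$, because $u_3>0$.

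It follows that a total weight of $3$ must come from three runs of weight $1$, consisting of single vertices $x_1(t_a)$, $x_1(t_b)$ and $x_7(t_c)$, where $a<b$. Each of them has both its neighbors strictly on the same side of~$\Pi$. Moreover $u_2(t_a)<0<u_2(t_b)$, and $u_1$ is negative exactly on $(t_a,t_b)$. Now consider the neighbors along the connecting segments.
\begin{itemize}
\item At $x_1(t_a)$ we get $u_7(t_{\pi^{-1}(a)})<0$, so $\pi^{-1}(a)>c$.
\item At $x_1(t_b)$ we get $u_7(t_{\pi^{-1}(b)})>0$, so $\pi^{-1}(b)<c$.
\item At $x_7(t_c)$ we get $u_1(t_{\pi(c)})<0$ since $u_6<0$, so $a<\pi(c)<b$.
\end{itemize}
Thus $\pi$ takes the decreasing values $b>\pi(c)>a$ at $\pi^{-1}(b)<c<\pi^{-1}(a)$. This contradicts the assumption that $\pi$ avoids $321$.
\end{proof}

\section{Braids}\label{braids}

For $\pi\in S_n$, let $\sigma_\pi$ be the braid that carries position $i$ to position $\pi(i)$, in which every inverted pair of strands crosses once, positively, and no other pair crosses. Let $\bar\sigma_\pi$ be the same braid with all its crossings negative. We write $\Delta_p$ for the positive half twist on the first $p$ strands. A permutation is a \emph{$p$-shuffle} if it is increasing on $\{1,\dots,p\}$ and on $\{p+1,\dots,n\}$. Every shuffle avoids~$321$.

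The closures of the braids $\sigma_\pi$, for shuffles $\pi$, are the Lorenz links of Birman and Williams~\cite{bw}. They are the finite unions of periodic orbits on the Lorenz template, and the first $p$ strands are those that go around its left ear. Giving one ear $m$ half twists produces the template $\mathcal L(0,m)$. Ghrist proved that for every $m<0$, that is, whenever the twisting is opposite in sign to the crossings of the template, $\mathcal L(0,m)$ contains all links. His proof builds on inclusions among these templates due to Sullivan~\cite{sullivan}. We need the case $m=-4$, which reads as follows in terms of braids.

\begin{theorem}[Ghrist~\cite{ghrist}, see also \cite{ghs}]\label{universal}
Every link is isotopic to the closure of $\Delta_p^{-4}\sigma_\pi$, for some $0\leq p\leq n$ and some $p$-shuffle $\pi\in S_n$.
\end{theorem}

We realize the mirror images of these braids by an appropriate choice of times. Fix numbers
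$$ -2\leq s_1<\dots<s_p\leq-1,\qquad\quad 3\leq s_{p+1}<\dots<s_n\leq 4 , $$
and let $T_\varepsilon=(\varepsilon s_1,\dots,\varepsilon s_n)$.

\begin{proposition}\label{type}
Let $\pi\in S_n$. For small $\varepsilon>0$, $P(T_\varepsilon,\pi)$ is embedded, and it is isotopic to the closure of $\Delta_p^{4}\,\bar\sigma_\pi$.
\end{proposition}

\begin{proof}
We read off the diagram of $P(T_\varepsilon,\pi)$ in the $xy$-plane, seen from above. The edge vectors of $Q$ are
\begin{gather*}
e_1=(2,4,0),\qquad e_2=(-8,-2,5),\qquad e_3=(6,0,-5),\qquad e_4=(2,-4,0),\\
e_5=(-8,-1,-20),\qquad e_6=(5,4,21),\qquad e_7=(1,-1,-1).
\end{gather*}
The projection of $Q$ is a figure-eight curve whose only double point is~$X$. It turns left at $x_1,x_2,x_3$ and right at $x_4,x_5,x_6,x_7$, as in Figure~\ref{plan}. Let $d_j=\dot x_j(0)$. Then $d_1=e_1$, $d_7=-e_6$, and $d_j=e_j-e_{j-1}$ otherwise. Recall that a crossing between lines with directions $u$ and $v$, through points $A$ and $B$ respectively, has the sign of $\det(u,v,A-B)$.

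\smallskip\noindent
\emph{The corners.} In the projection, a later copy of a vertex lies strictly inside the angle of an earlier copy. For $2\leq j\leq6$ this is because $d_j$ points into the angle at~$x_j$. The vertex $x_1$ moves along $e_1$ to first order, and its acceleration $e_2-2e_1$ points to the left of $e_1$, which is the inner side. The same argument applies to~$x_7$, whose acceleration $2e_6-e_5$ points to the right of~$e_6$.

Thus the copies of each corner are nested. Along the edges $e_1,e_2,e_4,e_5,e_6$ the inner side is the same at both ends, so the $n$ strands run side by side without crossing each other. Along $e_6$ their times increase from left to right, and we number the strands in this order.

\smallskip\noindent
\emph{The edges $e_3$ and $e_7$.} Here the inner side switches. Consider two strands along $e_j$, one from $x_j(s)$ to $x_{j+1}(s')$ and one from $x_j(t)$ to $x_{j+1}(t')$. They cross in the projection if and only if $(s-t)(s'-t')>0$. The determinant that gives the sign of their crossing is
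$$ (s-t)(s'-t')\det(d_{j+1},e_j,d_j)+O(\varepsilon^3), $$
and $\det(d_{j+1},e_j,d_j)=\det(e_{j-1},e_j,e_{j+1})$. We compute
$$ \det(e_2,e_3,e_4)=60,\qquad\quad \det(e_6,e_7,e_1)=138 . $$
So all these crossings are positive. Along $e_3$ we have $s=s'$ and $t=t'$, so every pair crosses once, and the strands form the braid $\Delta_n$. Along $e_7$ the pairs that cross are exactly those not inverted by~$\pi$, and the strands form the braid $\bar\sigma_\pi\Delta_n$.

\smallskip\noindent
\emph{The point $X$.} The $z$-coordinates of $d_1,d_2,d_4,d_5$ are $0,5,5,-20$. Hence near $X$, up to an error of $O(\varepsilon^2)$, the copy of $e_1$ at time $s$ has height $\frac54s$, and the copy of $e_4$ at time $t$ has height $\frac34\cdot5t-\frac14\cdot20t=-\frac54t$. So the first passes over the second if $s+t>0$, and this crossing is negative. It passes under if $s+t<0$, and then the crossing is positive. By the choice of the times, the second case occurs exactly when both strands are among the first~$p$.

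All the crossings have now been listed, and at each of them the two strands have different heights. So $P(T_\varepsilon,\pi)$ is embedded.

\smallskip\noindent
\emph{The link type.} Suppose for a moment that all $n^2$ crossings near $X$ were negative. Then the strands would follow a band with one negative curl, which is the same as an unknotted band with the full twist $\Delta_n^{-2}$. This twist cancels the two half twists found above, and the link would be the closure of~$\bar\sigma_\pi$.

To account for the positive crossings near $X$, group the first $p$ strands into a band~$E$ and the remaining ones into a band~$F$. The two bands run parallel from $x_1$ to~$x_7$. The actual diagram is obtained from the one just described by changing the self-crossing of $E$ from negative to positive. Consider the loop of $E$ that starts at this self-crossing and passes by $x_2,x_3,x_4$. It bounds a disk in the plane, on its left. The only other part of the diagram that meets this disk is one arc of~$F$. This arc enters near $X$, where its $e_1$-part passes over the $e_4$-part of~$E$. It leaves along $e_3$, where it crosses $E$ positively from left to right, and thus passes over $E$ again.

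We can therefore shrink the loop underneath $F$ to a small curl of~$E$, whatever the sign of its self-crossing. Changing a negative curl to a positive one adds two positive full twists to the band. We slide these twists along $E$ to the edge $e_6$, just before the braid $\bar\sigma_\pi$, and obtain the closure of $\Delta_p^4\,\bar\sigma_\pi$.
\end{proof}

\begin{theorem*}[\bf\ref{main}]
Every knot and link has a real-analytic representative with no tritangent plane.
\end{theorem*}

\begin{proof}
Let $K$ be a link. By Theorem~\ref{universal}, applied to its mirror image, $K$ is the closure of $\Delta_p^4\,\bar\sigma_\pi$ for some $p$-shuffle~$\pi$. By Proposition~\ref{type}, the polygonal link $P=P(T_\varepsilon,\pi)$ represents $K$ for small~$\varepsilon$. Since $\pi$ avoids $321$, Proposition~\ref{count} shows that $\tau(P,\Pi)\leq2$ for every plane, provided that $4\varepsilon\leq\delta$. Lemma~\ref{smoothing} then gives a real-analytic representative $\Gamma$ of $K$ with $\tau(\Gamma,\Pi)\leq 2$ for every plane~$\Pi$. In particular, no plane is tritangent to~$\Gamma$.
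\end{proof}

\section{Consequences}\label{consequences}

The bound $\tau\leq2$ says more than Theorem~\ref{main}, since it also excludes planes at which several points of tangency have merged.

\bigskip\noindent
{\bf Generic and Algebraic Curves}

\nopagebreak\medskip\noindent
One might try to rescue Freedman's conjecture for some knot type by restricting it to generic curves, or to algebraic ones. Neither restriction helps.

\begin{corollary*}[\bf\ref{stable}]
In every link type, the tritangentless links contain a nonempty $C^5$-open set. In particular, they include links that are parametrized by trigonometric polynomials.
\end{corollary*}

\begin{proof}
Let $\Gamma$ be the link from the proof of Theorem~\ref{main}. Suppose that $\Gamma_k\to\Gamma$ in $C^5$, and that $\Pi_k$ is tritangent to~$\Gamma_k$. We may assume that the planes converge to a plane $\Pi$, and that the three points of tangency converge as well. If $j$ of these points have the same limit, then by Rolle's theorem $\Pi$ meets $\Gamma$ there with multiplicity at least~$2j$. This involves derivatives of order at most $2j-1\leq5$. Hence $\tau(\Gamma,\Pi)\geq3$, a contradiction.

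So all links that are $C^5$-close to $\Gamma$ are tritangentless, and they are isotopic to~$\Gamma$. Long partial sums of the Fourier series of $\Gamma$ are among them.
\end{proof}

\bigskip\noindent
{\bf Rolling Knots}

\nopagebreak\medskip\noindent
A wire model of Morton's trefoil never touches a table at more than two points, and this is what allows it to roll~\cite{elt}. A supporting plane of a smooth link is tangent at every point of contact, so the same is possible in every link type.

\begin{corollary}
Every link has a real-analytic representative that meets each of its supporting planes in at most two points. The convex hull of this representative has no two-dimensional face. \hfill$\square$
\end{corollary}

\section{Questions}\label{questions}

Theorem~\ref{main} shows that the number of tritangent planes carries no information about the knot type unless the curves are restricted in some way. Two restrictions seem natural.

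\bigskip\noindent
{\bf Degree}

\nopagebreak\medskip\noindent
A link on $n$ strands in Theorem~\ref{universal} is represented by a polygon with $7n$ vertices. However, $n$ may be much larger than the crossing number, and we have not estimated how many Fourier coefficients are needed in Corollary~\ref{stable}.

\begin{question}
Does every knot with $c$ crossings have a tritangentless parametrization by trigonometric polynomials whose degree is polynomial in~$c$? What is the smallest degree for the figure-eight knot?
\end{question}

\bigskip\noindent
{\bf Torsion}

\nopagebreak\medskip\noindent
Freedman's parity theorem concerns curves whose torsion never vanishes. Our construction does not respect this condition, and the determinants $\det(e_{j-1},e_j,e_{j+1})$ of the heptagon $Q$ take both signs.

\begin{question}
Which knots have a tritangentless representative with nowhere vanishing curvature and torsion?
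\end{question}

\end{document}
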